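# Quadratic presentations of Sasakian groups from the Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Kasuya's theorem that the Malcev Lie algebra of the fundamental group of a compact Sasakian manifold of dimension at least five is quadratically presented. We build a connection by solving scalar Poisson equations, show that it is flat by applying Stokes' theorem twice, and read off the presentation from its monodromy. We use no transverse Hodge theory, mixed Hodge theory or rational homotopy theory.

## 1. Introduction

Let $M$ be a closed connected manifold. Put $\Gamma=\pi_1(M)$, with lower central series $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$, and let $\mathfrak n_s$ be the Lie algebra of $(\Gamma/\Gamma_{s+1})\otimes\mathbb R$. The *Malcev Lie algebra* of $\Gamma$ is $\varprojlim\mathfrak n_s$.

Choose a basis $X_1,\dots,X_b$ of $V=H_1(M;\mathbb R)$ and closed 1-forms $\alpha_1,\dots,\alpha_b$ representing the dual basis. The *holonomy Lie algebra* $\mathfrak h=\bigoplus_{k\ge1}\mathfrak h_k$ is the free Lie algebra on $V$, graded by bracket length, modulo the quadratic relations
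$$
r_z=\sum_{i<j}\Big(\int_z\alpha_i\wedge\alpha_j\Big)[X_i,X_j],\qquad z\in H_2(M;\mathbb R).
$$

**Theorem.** *Let $M$ be a compact Sasakian manifold of dimension $2n+1$ with $n\ge2$. There are isomorphisms $\mathfrak n_s\cong\mathfrak h/\mathfrak h_{>s}$ for all $s\ge1$, compatible with the projections. Thus the Malcev Lie algebra of $\pi_1(M)$ is the degree completion of $\mathfrak h$, and so admits a quadratic presentation.*

The statement over $\mathbb C$ follows by extending scalars. The conclusion is also expressed by saying that $M$ is 1-formal [1, Ch. 3].

### Earlier proofs

The theorem is the main result of Kasuya [7, Theorem 1.1]. He applies Morgan's bigraded minimal models to Tievsky's model [14] of the de Rham algebra,
$$
\big(H_B^*(M)\otimes\textstyle\bigwedge(t),\ dt=[d\eta]\big),
$$
where $H_B^*$ is basic cohomology and $\eta$ is the contact form.

The simplest earlier proof I know is that of Papadima and Suciu [8], who also report a gap in the preprint version of [7]. They use hard Lefschetz to compare Tievsky's model with $H_B^*(M)/([d\eta])$, and obtain the stronger result that $M$ is $(n-1)$-formal. The recent account [11, §23] follows the same route. That comparison is short, but as a proof of the theorem it rests on three substantial inputs:

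1. Hodge theory for the Reeb foliation [6], or for a Kähler orbifold quotient, including the $\partial\bar\partial$-lemma and hard Lefschetz;
2. Tievsky's theorem that the algebra above is a model of $M$;
3. Sullivan's theory [12], which recovers the Malcev Lie algebra from a 1-minimal model.

### What is new

The new contribution is a proof that needs none of these three inputs. Its only analytic ingredient is the following classical fact, where $\Delta=d^*d$.

> **Poisson equation.** On a closed connected Riemannian manifold, every smooth function of mean zero equals $\Delta f$ for a unique smooth function $f$ of mean zero.

Beyond this we use only the calculus of forms, de Rham's theorem and textbook facts about nilpotent Lie groups and surfaces. The proof concerns the fundamental group. It does not give the higher-degree results of [8] or the auxiliary bigradings of [7].

The idea is to solve only the *trace* of the flatness equation for an $\mathfrak h$-valued connection. In each degree this is a Poisson equation, and adding a constant multiple of $\eta$ to the connection always makes it solvable. One vanishing lemma then shows that the whole curvature is zero.

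Several ideas are borrowed. Computing Malcev completions by formal connections is due to Chen [4]. The use of $d^c$-closed and $d^c$-exact forms, which appears below as conditions on $JA_k$, comes from Deligne, Griffiths, Morgan and Sullivan [5]. Deducing flatness from a trace condition and the Hodge–Riemann relations is familiar from Hermitian–Einstein theory [10], including on Sasakian manifolds [2]. Lemma 2 is due to Tachibana [13], and we reprove it.

## 2. Notation and local identities

We use the standard description of a Sasakian structure [3, Ch. 6–7]. There is a contact form $\eta$ with Reeb field $\xi$, and an endomorphism $\Phi$ of $TM$ that kills $\xi$ and is a complex structure on $\ker\eta$. Put $\omega=d\eta$. The Reeb flow preserves $\Phi$, and $(\omega,\Phi)$ descends to a Kähler structure on each local space of Reeb orbits. The orbits need not be closed.

We use the metric $\eta\otimes\eta+\omega(\cdot,\Phi\,\cdot)$, whose volume form is $\mu=\eta\wedge\omega^n/n!$. The Reeb flow acts by isometries. A form is *invariant* if this flow preserves it, and *horizontal* if $\iota_\xi$ kills it. A horizontal form of degree $2n+1$ is zero.

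Let $J$ be the pointwise algebra endomorphism of forms given on 1-forms by $J\alpha=-\alpha\circ\Phi$. At each point there is an orthonormal coframe $\eta,x_1,y_1,\dots,x_n,y_n$ with
$$
\omega=\sum_j x_j\wedge y_j,\qquad Jx_j=y_j,\qquad Jy_j=-x_j,\qquad J\eta=0.
$$
So $J$ takes values in horizontal forms, and $J\omega=\omega$. The *trace* of a 2-form $F$ is $\Lambda F=\langle F,\omega\rangle$. In particular $\Lambda\omega=n$.

For 1-forms $\alpha,\beta$ and a 2-form $F$ we have the usual pointwise identities:
$$
\eta\wedge F\wedge\omega^{n-1}=(n-1)!\,(\Lambda F)\,\mu, \tag{1}
$$
$$
\eta\wedge\alpha\wedge J\beta\wedge\omega^{n-1}=(n-1)!\,\langle\alpha,\beta\rangle\,\mu\qquad(\beta\text{ horizontal}), \tag{2}
$$
$$
\eta\wedge F\wedge JF\wedge\omega^{n-2}=(n-2)!\,\big((\Lambda F)^2-|F|^2\big)\,\mu\qquad(F\text{ horizontal}). \tag{3}
$$

The first two are immediate in the coframe. For (3), put $e_j=x_j\wedge y_j$. The only monomials of degree four that survive multiplication by $\eta\wedge\omega^{n-2}$ are the $e_i\wedge e_j$. Write $F=\sum a_je_j+F'$, where $F'$ is a combination of monomials $m=u\wedge v$ with $u\in\{x_i,y_i\}$, $v\in\{x_j,y_j\}$ and $i<j$. Such an $m$ pairs only with $Jm$, and $m\wedge Jm=-e_i\wedge e_j$. Hence the coefficient of $(n-2)!\,\mu$ is $\sum_{i\ne j}a_ia_j-|F'|^2=(\Lambda F)^2-|F|^2$.

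Finally, every **closed horizontal** 1-form $\beta$ satisfies
$$
J(dJ\beta)=dJ\beta,\qquad \Lambda(dJ\beta)=-d^*\beta. \tag{4}
$$
Indeed, locally $\beta=df$ for a function $f$ on the Kähler orbit space. Then $dJ\beta=2i\,\partial\bar\partial f$ has type $(1,1)$, so $J$ fixes it. For the second identity, (2) says that $(n-1)!\,{*\beta}=-\eta\wedge J\beta\wedge\omega^{n-1}$. Apply $d$, and use $J\beta\wedge\omega^n=0$, identity (1), and $d{*\beta}=-(d^*\beta)\mu$.

## 3. The vanishing lemma

From now on $M$ is as in the theorem.

**Lemma 1.** *Let $F$ be a 2-form with $\Lambda F=0$. Suppose that $F$, $JF$ and $J\iota_\xi F$ are closed, and that at least one of $F$ and $JF$ is exact. Then $F=0$.*

*Proof.* Put $\beta=\iota_\xi F$. Both $\beta$ and $F-\eta\wedge\beta$ are horizontal, so (2) gives
$$
(n-1)!\int_M|\beta|^2\mu=\int_M F\wedge J\beta\wedge\omega^{n-1}.
$$
The forms $F$ and $J\beta$ are closed, and $\omega^{n-1}=d(\eta\wedge\omega^{n-2})$ is exact **because $n\ge2$**. By Stokes' theorem $\beta=0$, so $F$ is horizontal.

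Now (1) gives $F\wedge\omega^{n-1}=0$, and applying $J$ gives $JF\wedge\omega^{n-1}=0$. Hence both $\eta\wedge F\wedge\omega^{n-2}$ and $\eta\wedge JF\wedge\omega^{n-2}$ are closed. By (3),
$$
-(n-2)!\int_M|F|^2\mu=\int_M\eta\wedge F\wedge JF\wedge\omega^{n-2}.
$$
Whichever of $F$ and $JF$ is exact, the last integrand is the product of an exact form and a closed form. By Stokes' theorem $F=0$. ∎

Each class $[\alpha]\in H^1(M;\mathbb R)$ has a unique representative killed by $d^*$, namely $\alpha-df$ with $\Delta f=d^*\alpha$. This is its *harmonic* representative.

**Lemma 2.** *A harmonic 1-form $\alpha$ is invariant and horizontal, and $J\alpha$ is closed.*

*Proof.* The Reeb flow consists of isometries homotopic to the identity, so it fixes $\alpha$ by uniqueness. Hence $d(\alpha(\xi))=\mathcal L_\xi\alpha=0$, and $\alpha(\xi)$ is a constant $c$. Since $\omega^n$ is exact,
$$
0=\int_M\alpha\wedge\omega^n=c\int_M\eta\wedge\omega^n,
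$$
so $c=0$. By (4), the exact form $F=dJ\alpha$ satisfies $JF=F$, hence $\iota_\xi F=0$, and also $\Lambda F=0$. Lemma 1 gives $F=0$. ∎

## 4. The flat connection

For forms with values in $\mathfrak h$, put $[\alpha\otimes X,\beta\otimes Y]=(\alpha\wedge\beta)\otimes[X,Y]$. Each $\mathfrak h_k$ is finite-dimensional, and we apply the preceding operators and results componentwise. Choose the $\alpha_i$ harmonic and put
$$
A_1=\sum_i\alpha_i\otimes X_i.
$$

**Proposition 3.** *There are $\mathfrak h_k$-valued 1-forms $A_k$, for $k\ge2$, such that*
$$
dA_k+\tfrac12\sum_{i+j=k}[A_i,A_j]=0\qquad\text{for all }k\ge1. \tag{5}
$$

*Proof.* We construct the $A_k$ inductively, with two further properties:

- (a) $A_k$ is invariant, and $c_k=A_k(\xi)\in\mathfrak h_k$ is constant;
- (b) $JA_k$ is closed, and is exact if $k\ge2$.

For $k=1$, equation (5) says $dA_1=0$, and Lemma 2 gives (a) and (b).

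Let $k\ge2$. The form $Q=\frac12\sum_{i+j=k}[A_i,A_j]$ is already defined and is invariant. Choose the constant $c_k\in\mathfrak h_k$ so that $\Lambda Q+nc_k$ has mean zero, and let $f_k$ be the mean-zero solution of
$$
\Delta f_k=\Lambda Q+nc_k.
$$
By uniqueness $f_k$ is invariant, so $df_k$ is horizontal. Define
$$
A_k=J\,df_k+c_k\,\eta .
$$
Then (a) holds, and (b) holds because $JA_k=-df_k$.

It remains to show that $F=dA_k+Q$ vanishes. We check the hypotheses of Lemma 1.

1. *The trace of $F$ is zero.* By (4), $\Lambda F=-\Delta f_k+nc_k+\Lambda Q=0$.

2. *$F$ is closed.* By (5) in lower degrees and the Jacobi identity,
$$
dF=\sum_{i+j=k}[dA_i,A_j]=-\tfrac12\sum_{p+q+j=k}[[A_p,A_q],A_j]=0.
$$

3. *$JF$ and $J\iota_\xi F$ are closed.* By (4), $dA_k=dJdf_k+c_k\omega$ is fixed by $J$, and in particular is horizontal. Therefore
$$
JF=dA_k+\tfrac12\sum_{i+j=k}[JA_i,JA_j],\qquad
J\iota_\xi F=\sum_{i+j=k}[c_i,JA_j].
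$$
Both are closed by (a) and (b).

4. *If $k=2$, then $F$ is exact.* Here $Q=\sum_{i<j}(\alpha_i\wedge\alpha_j)\otimes[X_i,X_j]$. The period of $F$ on a 2-cycle $z$ is thus $r_z$, which is zero in $\mathfrak h_2$. De Rham's theorem applies.

5. *If $k\ge3$, then $JF$ is exact.* In each term $[JA_i,JA_j]$, one index is at least $2$. By (b), one factor is exact and the other is closed.

Lemma 1 gives $F=0$, which is (5). ∎

## 5. Proof of the theorem

The last step is the standard monodromy argument, which we give in full.

We use the basic properties of the Malcev completion [9, Ch. II]. The group $N_s=(\Gamma/\Gamma_{s+1})\otimes\mathbb R$ is a simply connected nilpotent Lie group of class at most $s$, with abelianization $V$. Every homomorphism from $\Gamma$ to a simply connected nilpotent Lie group of class at most $s$ factors uniquely through a Lie group homomorphism on $N_s$.

**A surjection $\mathfrak n_s\to\mathfrak h/\mathfrak h_{>s}$.** Let $G_s$ be the simply connected group with Lie algebra $\mathfrak h/\mathfrak h_{>s}$. By (5), the form $A=A_1+\dots+A_s$ with values in this Lie algebra satisfies $dA+\frac12[A,A]=0$. So on the universal cover there is a unique map $P:\widetilde M\to G_s$ with $P^{-1}dP=A$ that sends the base point to $1$. It satisfies $P(\gamma x)=\rho_s(\gamma)P(x)$ for a homomorphism $\rho_s:\Gamma\to G_s$, which induces
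$$
\phi_s:\mathfrak n_s\longrightarrow\mathfrak h/\mathfrak h_{>s}.
$$
By uniqueness, the $\phi_s$ are compatible with the projections.

The image of $\rho_s(\gamma)$ in the abelianization $V$ of $G_s$ is $\int_\gamma A_1$, which is the homology class $\bar\gamma$ of $\gamma$. So $\phi_s$ is the identity on abelianizations. Its target is nilpotent, so $\phi_s$ is surjective.

**A dimension count.** The graded Lie algebra $\operatorname{gr}\mathfrak n_s$ of the lower central series is generated by $V$. We claim that the relations $r_z$ hold in it.

The space $H_2(M;\mathbb R)$ is spanned by classes $z$ of maps from closed connected oriented surfaces. For such a map, let $a_l,b_l\in\Gamma$ be the images of the standard generators of the surface group. The cup product formula on a surface,
$$
\int_z\alpha_i\wedge\alpha_j=\sum_l\Big(\int_{a_l}\alpha_i\int_{b_l}\alpha_j-\int_{b_l}\alpha_i\int_{a_l}\alpha_j\Big),
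$$
says that $r_z=\sum_l[\bar a_l,\bar b_l]$. Take the logarithm in $N_s$ of the relation $\prod_l a_lb_la_l^{-1}b_l^{-1}=1$. The Baker–Campbell–Hausdorff formula gives
$$
\sum_l[\log a_l,\log b_l]\equiv0\pmod{[\mathfrak n_s,[\mathfrak n_s,\mathfrak n_s]]},
$$
which proves the claim.

Hence $\mathfrak h/\mathfrak h_{>s}$ surjects onto $\operatorname{gr}\mathfrak n_s$, and
$$
\dim\mathfrak n_s=\dim\operatorname{gr}\mathfrak n_s\le\dim\mathfrak h/\mathfrak h_{>s}.
$$
The surjection $\phi_s$ is therefore an isomorphism. Passing to the inverse limit proves the theorem. ∎

**Remark.** The hypothesis $n\ge2$ enters only through Lemma 1, and it is necessary. The three-dimensional Heisenberg nilmanifold is Sasakian and has zero cup product on $H^1$. Its holonomy Lie algebra is thus free of rank two, while its Malcev Lie algebra has dimension three.
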